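\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\theoremstyle{definition}
\newtheorem{eje}{Example}

\DeclareMathOperator{\GL}{GL}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\keywords{Linear $p$-groups, abelian sections, powerful $p$-groups, $p$-central groups}
\subjclass[2020]{20D15, 20H30}

\begin{document}

\title{Abelian sections and powers in linear $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halasi, Podoski, Pyber and Szab\'o asked whether an abelian section of a $p$-subgroup of $\GL(n,p)$ has at most $n$, or at most $O(n)$, cyclic factors of order greater than $p$. We prove that the bound $n$ holds for groups of nilpotency class less than $p$, while in class $p$ there can be $n^{2-o(1)}$ such factors. We also answer three related questions of the same authors. In particular, a powerful $p$-subgroup $G$ of $\GL(n,p)$ satisfies $|\Phi(G)|<p^n$ if $p$ is odd, but for $p=2$ its Frattini subgroup may need more than $n^{1.01}$ generators.
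\end{abstract}

\maketitle

\section{Introduction}

An abelian section of a group $G$ is an abelian quotient of a subgroup of $G$. If $G$ is a $p$-subgroup of $\GL(n,p)$, then every abelian section of $G$ is a product of at most $n^2/4$ cyclic groups. This was proved by MacWilliams \cite{Pa} for odd $p$, and by Halasi, Podoski, Pyber and Szab\'o \cite[Theorem 1.4]{HPPS} for $p=2$. For even $n$ the bound is attained by an elementary abelian subgroup. Cyclic factors of larger order are much scarcer in abelian \emph{subgroups}: by \cite[Theorem 1.14]{HPPS}, an abelian $p$-subgroup of $\GL(n,p)$ has at most $n$ cyclic factors of order greater than $p$.

Question 3.1 of \cite{HPPS} asks whether this last bound, or at least a bound $O(n)$, holds for all abelian sections of $p$-subgroups of $\GL(n,p)$. A reduction to groups of class $2$ was proposed in \cite[Question 3.8]{HPPS}, but Eberhard, Guralnick, Schildkraut and Tracey \cite[Section 3]{EGST} have shown that it fails. Our first theorem answers Question 3.1 in the negative, with examples that come close to the quadratic upper bound. It also identifies the smallest nilpotency class in which the linear bound breaks down. The question itself is the case $q=p$.

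\begin{thmA}
Let $p$ be a prime and let $q>1$ be a power of $p$.
\begin{enumerate}
\item If $G$ is a $p$-subgroup of $\GL(n,p)$ of class less than $q$, then every abelian section of $G$ has fewer than $n$ cyclic factors of order greater than $q$.
\item There is a constant $\kappa=\kappa(q)$ such that, for all sufficiently large $n$, some $p$-subgroup of $\GL(n,p)$ of class $q$ has a quotient isomorphic to $(C_{pq})^{l}$ with
$$l\geq n^2\exp\big(-\kappa\sqrt{\log n}\big).$$
\end{enumerate}
\end{thmA}

Two further questions in \cite{HPPS} concern groups whose power structure resembles that of abelian groups. For $p$ odd, a finite $p$-group $G$ is called powerful if $G/G^p$ is abelian, and $p$-central if $\Omega_1(G)$ is central. For $p=2$ one uses $G^4$ and $\Omega_2(G)$ instead. Question 3.2 asks whether $|\Omega_2(G):\Omega_1(G)|\leq p^n$ for every $p$-central $G\leq\GL(n,p)$. Question 3.4 asks whether $d(\Phi(G))$ is at most $n$, or at most $O(n)$, when $G\leq \GL(n,p)$ is $p$-central, powerful or regular. The answer to the first question is positive, and so is the answer to the second for powerful groups of odd order.

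\begin{thmB}
Let $G$ be a $p$-subgroup of $\GL(n,p)$.
\begin{enumerate}
\item If $G$ is $p$-central, then $|\Omega_2(G):\Omega_1(G)|<p^n$.
\item If $p$ is odd and $G$ is powerful, then $|\Phi(G)|<p^n$.
\end{enumerate}
\end{thmB}

All of these upper bounds come from the following result. Recall that a linear group stabilizes a chain $0=V_0\leq V_1\leq\dots\leq V_r=V$ of length $r$ if it leaves each $V_i$ invariant and acts trivially on each $V_i/V_{i-1}$.

\begin{thmC}
Let $G$ be a $p$-subgroup of $\GL(n,p)$ and let $c\geq 1$. Suppose that $G$ has class at most $c$, or that $c=2$, $p$ is odd and $G$ is powerful. Then $G$ has a normal subgroup of index less than $p^n$ which stabilizes a chain of subspaces of length $c+1$.
\end{thmC}

For abelian groups Theorem C is a form of the replacement theorem of Thompson and Timmesfeld (see \cite{Th}, \cite{Ti} and \cite{CD}), and its analogue for commutative algebras is \cite[Theorem 1.13]{HPPS}. Our proof takes a minimal subgroup on which a certain measure is at least as large as on $G$, and then interchanges two factors in a product. This method goes back to Thompson \cite{Th}, and it was developed for the indices of verbal subgroups in \cite{GK} and \cite{GZ}. The measure used here is the order of the subgroup multiplied by the order of the $c$-th term of the socle series of the module.

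Regular $2$-groups are abelian, so they are covered by \cite[Theorem 1.14]{HPPS}. In every other case of Question 3.4 not covered by Theorem B the answer is negative.

\begin{thmD}
Each of the following holds for infinitely many $n$.
\begin{enumerate}
\item There is a powerful $2$-subgroup $G$ of $\GL(n,2)$ with $d(\Phi(G))>n^{1.01}$.
\item For a given prime $p$, there is a $p$-central $p$-subgroup $G$ of $\GL(n,p)$ with $d(\Phi(G))\geq \varepsilon n^2$, where $\varepsilon>0$ depends only on $p$. If $p$ is odd, then $G$ is also regular.
\end{enumerate}
\end{thmD}

Section 2 contains the proof of Theorem C. In Section 3 we deduce the upper bounds and then construct the examples. The last example answers Question 3.5 of \cite{HPPS}, on nilpotent matrix algebras.

\textit{Notation}: Linear maps act on the right, and $n\geq 1$. We write $[x,y]=x^{-1}y^{-1}xy$, longer commutators are left-normed, and $[G,{}_cN]$ stands for $[G,N,\ldots,N]$ with $c$ copies of $N$. The subgroups $G^q$ and $\Omega_i(G)$ are generated by the $q$-th powers and by the elements of order at most $p^i$, respectively. The minimal number of generators of $G$ is $d(G)$.

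\section{$c$-maximal subgroups and chains of subspaces}

Throughout this section $V=\F_p^n$ and $G$ is a $p$-subgroup of $\GL(V)$. For a subgroup $K$ of $G$, let $I(K)$ be the augmentation ideal of $\F_pK$, and put
$$V_i(K)=\{v\in V\mid vI(K)^i=0\}.$$
Thus $V_0(K)=0$, and $V_{i+1}(K)/V_i(K)$ is the space of fixed points of $K$ on $V/V_i(K)$. In particular, $K$ stabilizes a chain of length $r$ if and only if $V_r(K)=V$. If $N\leq K$, then $V_i(K)\leq V_i(N)$. If $K$ is normal in $G$, then every $V_i(K)$ is $G$-invariant.

Let $c\geq 1$. We call a normal subgroup $K$ of $G$ \emph{$c$-maximal} if
$$|N|\,|V_c(N)|<|K|\,|V_c(K)|$$
for every normal subgroup $N$ of $G$ that is properly contained in $K$. The following congruence will let us move one factor of a product past all the others.

\begin{lem}\label{move}
Let $K$ be a group, let $I=I(K)$, and let $k,x_1,\ldots,x_c\in K$. Then
$$(k-1)(x_1-1)\cdots(x_c-1)\equiv [k,x_1,\ldots,x_c]-1$$
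modulo $I^{c+2}+\sum_{j=1}^c(x_j-1)I^c$.
\end{lem}

\begin{proof}
Put $g_0=k$ and $g_j=[g_{j-1},x_j]$. For all $g,x\in K$ we have
$$(g-1)(x-1)=(x-1)(g-1)+xg([g,x]-1).$$
By induction this gives $g_j-1\in I^{j+1}$. Since $xg\equiv 1\pmod I$, it also gives
$$(g_{j-1}-1)(x_j-1)\equiv (x_j-1)(g_{j-1}-1)+(g_j-1)\pmod{I^{j+2}}$$
for $1\leq j\leq c$. Write $w_j=(g_j-1)(x_{j+1}-1)\cdots(x_c-1)$. Multiplying the last congruence on the right by $(x_{j+1}-1)\cdots(x_c-1)\in I^{c-j}$, we obtain
$$w_{j-1}-w_j\in (x_j-1)I^c+I^{c+2}.$$
The lemma follows by summing over $j$.
\end{proof}

\begin{teo}\label{chain}
Let $c\geq 1$ and let $q>c$ be a power of $p$. Suppose that
\begin{equation}\label{hyp}
[G,{}_cN]\leq N^q\quad\text{for every normal subgroup $N$ of $G$.}
\end{equation}
Then $V_{c+1}(K)=V$ for every $c$-maximal subgroup $K$ of $G$.
\end{teo}

\begin{proof}
Write $V_i=V_i(K)$ and $I=I(K)$, and suppose that $V_{c+1}\neq V$. The $p$-group $G$ fixes a non-zero vector of $V/V_{c+1}$. So there is $v\in V\setminus V_{c+1}$ with $v(g-1)\in V_{c+1}$ for all $g\in G$. In particular $vI^{c+2}=0$. Consider the map
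$$f\colon K\longrightarrow V_{c+1}/V_c,\qquad f(k)=v(k-1)+V_c.$$
It is a homomorphism, because $v(k-1)(k'-1)\in V_c$ for all $k,k'\in K$. It is non-trivial, because $v\notin V_{c+1}$. For $g\in G$ we have $vg^{-1}\equiv v\pmod{V_{c+1}}$, and hence
$$f(g^{-1}kg)=vg^{-1}(k-1)g+V_c=f(k)g.$$
Therefore $N=\ker f$ is a normal subgroup of $G$, properly contained in $K$. Let $U/V_c$ be the image of $f$, so that $|U:V_c|=|K:N|$.

We claim that $U\leq V_c(N)$. If $x\in N$, then $v(x-1)\in V_c$, that is,
\begin{equation}\label{kill}
v(x-1)I^c=0.
\end{equation}
As $q-1\geq c$, this implies $v(x^q-1)=v(x-1)^q=0$. Thus $N^q$ fixes $v$, and by \eqref{hyp} so does $[G,{}_cN]$. Now take $k\in K$ and $x_1,\ldots,x_c\in N$. By Lemma \ref{move}, by \eqref{kill} and since $vI^{c+2}=0$,
$$v(k-1)(x_1-1)\cdots(x_c-1)=v([k,x_1,\ldots,x_c]-1)=0.$$
The products $(x_1-1)\cdots(x_c-1)$ span $I(N)^c$, so $v(k-1)\in V_c(N)$. Since also $V_c\leq V_c(N)$, the claim follows. Consequently
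$$|N|\,|V_c(N)|\geq |N|\,|U|=|K|\,|V_c|,$$
which is impossible because $K$ is $c$-maximal.
\end{proof}

Condition \eqref{hyp} holds trivially if $G$ has class at most $c$. For powerful groups we derive it from a theorem of Fern\'andez-Alcober \cite[Theorem 1(ii)]{FA}: if $x$ and $y$ are elements of a powerful $p$-group, of orders at most $p^{i+1}$ and $p^i$ respectively, and $j,k\geq 0$ with $j+k\leq i$, then $[x^{p^j},y^{p^k}]$ has order at most $p^{i-j-k}$.

\begin{lem}\label{pow}
Let $p$ be odd and let $N$ be a normal subgroup of a powerful $p$-group $P$. Then $[P,N,N]\leq N^p$.
\end{lem}

\begin{proof}
Quotients of powerful groups are powerful, so we may assume that $N^p=1$. Let $z\in[P,N]$ and $y\in N$. Then $z\in P^p\cap N$. Every element of $P^p$ is a $p$-th power by \cite[Proposition 1.7]{LM}, so $z=x^p$ for some $x\in P$, and $x^{p^2}=z^p=1$. The theorem just quoted, with $i=j=1$ and $k=0$, gives $[z,y]=1$.
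\end{proof}

\begin{proof}[Proof of Theorem C]
If $G$ has class at most $c$, then \eqref{hyp} holds for any power $q>c$ of $p$. If $p$ is odd and $G$ is powerful, then it holds with $c=2$ and $q=p$, by Lemma \ref{pow}. Among the normal subgroups $K$ of $G$ satisfying
$$|K|\,|V_c(K)|\geq |G|\,|V_c(G)|,$$
choose one of smallest order. This subgroup is $c$-maximal, so $V_{c+1}(K)=V$ by Theorem \ref{chain}. Moreover $V_c(G)\neq 0$, and hence
$$|G:K|\leq |V_c(K):V_c(G)|<p^n.\qedhere$$
\end{proof}

\section{Abelian sections and Frattini subgroups}

We begin with the upper bounds. If $q$ is a power of $p$ and $k\in\GL(n,p)$ stabilizes a chain of length at most $q$, then $k^q-1=(k-1)^q=0$. So the subgroup given by Theorem C has exponent at most $q$ whenever $c<q$. Our first corollary contains Theorem A(1).

\begin{cor}\label{small}
Let $q>1$ be a power of $p$ and let $G$ be a $p$-subgroup of $\GL(n,p)$ of class less than $q$. Then $G$ has a normal subgroup of exponent at most $q$ and index less than $p^n$. Moreover, $|A^q|<p^n$ for every abelian section $A$ of $G$.
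\end{cor}

\begin{proof}
Theorem C with $c=q-1$ gives a normal subgroup $K$ as required. Let $A$ be an abelian quotient of $H\leq G$, and let $B$ be the image of $H\cap K$ in $A$. The $q$-th power map is an endomorphism of $A$ that kills $B$. Hence $|A^q|\leq|A:B|\leq|G:K|<p^n$.
\end{proof}

The next two corollaries prove Theorem B.

\begin{cor}
Let $G$ be a $p$-central $p$-subgroup of $\GL(n,p)$. Then $|\Omega_2(G):\Omega_1(G)|<p^n$.
\end{cor}

\begin{proof}
If $p=2$, then $\Omega_2(G)$ is abelian by definition. If $p$ is odd, then $\Omega_2(G)$ has class at most $2$ (see \cite[Lemma C]{Ma}, or the paragraph following Question 3.2 in \cite{HPPS}). In both cases the class is less than $p$. By Corollary \ref{small}, $\Omega_2(G)$ has a subgroup of exponent at most $p$ and index less than $p^n$, and this subgroup lies in $\Omega_1(G)$.
\end{proof}

\begin{cor}
Let $p$ be odd and let $G$ be a powerful $p$-subgroup of $\GL(n,p)$. Then $|\Phi(G)|<p^n$. In particular, every abelian section of $G$ has fewer than $n$ cyclic factors of order greater than $p$.
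\end{cor}

\begin{proof}
By Theorem C, some subgroup $K$ of index less than $p^n$ stabilizes a chain of length $3\leq p$, and so $K^p=1$. In a powerful $p$-group the number of solutions of $x^p=1$ equals $|G:G^p|$ (see \cite{HL} or \cite[Theorem 4]{FA}). Hence $|K|\leq|G:G^p|$, and
$$|\Phi(G)|=|G^p|\leq|G:K|<p^n.$$
The last assertion follows because $|A^p|\leq |G^p|$ for every section $A$ of $G$.
\end{proof}

We now turn to the examples. The first one rests on the following well-known form of Behrend's construction \cite{Be}, whose short proof we recall.

\begin{lem}\label{behrend}
For every $q\geq 2$ there is a constant $\kappa_0$ with the following property. For all large $N$ there is a set $S\subseteq\{0,\ldots,N-1\}$ with $|S|\geq N\exp(-\kappa_0\sqrt{\log N})$ such that $s_1+\dots+s_q=qs$, with $s,s_1,\ldots,s_q\in S$, implies $s_1=\dots=s_q=s$.
\end{lem}

\begin{proof}
Put $d=\lceil\sqrt{\log N}\rceil$ and $D=\lfloor N^{1/d}/q\rfloor$. Consider the $D^d$ integers having $d$ digits in base $qD$, all of them in $\{0,\ldots,D-1\}$. They are smaller than $N$, and the sum of the squares of the digits takes at most $dD^2$ values. Let $S$ be a largest subset on which this sum is constant. For large $N$,
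$$|S|\geq \frac{D^d}{dD^2}\geq \frac{N}{(2q)^d\,d\,N^{2/d}},$$
which gives the required size. No carries occur when $q$ elements of $S$ are added. So the equation says that the digit vector of $s$ is the average of those of $s_1,\ldots,s_q$. All these vectors lie on one sphere, and therefore they coincide.
\end{proof}

The paths in the next example are those of the Ruzsa--Szemer\'edi construction \cite{RS}, in the version for longer cycles used by Alon \cite{Al}. We turn each path into a Jordan block. This proves Theorem A(2).

\begin{eje}
Let $n$ be large, put $N=\lfloor n/(q(q+1))\rfloor$ and $M=qN$, and take $S$ as in Lemma \ref{behrend}. Let $V$ be the $\F_p$-space with basis
$$e(i,x),\qquad 0\leq i\leq q,\quad x\in\Z/M\Z.$$
Its dimension is $(q+1)M\leq n$, so $\GL(V)$ embeds in $\GL(n,p)$. Put $T=\Z/M\Z\times S$. For $t=(x,s)\in T$ write $e_t(i)=e(i,x+is)$, and let $a_t$ be the endomorphism of $V$ that acts by
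$$e_t(0)\mapsto e_t(1)\mapsto\dots\mapsto e_t(q)\mapsto 0$$
and kills all other basis vectors. Define
$$G=\langle 1+a_t\mid t\in T\rangle.$$
Any product of $q+1$ of the maps $a_t$ is zero. Hence $G$ is a $p$-group of class at most $q$.

A product of maps $a_t$ sends each basis vector to a basis vector or to $0$. We claim that, for $1\leq j\leq q$,
\begin{equation}\label{path}
e_t(0)\,a_{t_1}\cdots a_{t_j}=e_t(j)\quad\text{only if}\quad t_1=\dots=t_j=t.
\end{equation}
Indeed, let $t=(x,s)$ and $t_i=(x_i,s_i)$, and assume the equality on the left. Then $s_1+\dots+s_j\equiv js\pmod M$. Both sides lie between $0$ and $M-1$, so they are equal. Adding $(q-j)s$ to both sides and using the property of $S$, we get $s_i=s$ for all $i$. It follows that $a_{t_i}$ is applied to the vector $e(i-1,x+(i-1)s)$. It does not kill this vector, and so $x_i=x$. This proves \eqref{path}.

Let $R$ be the algebra with identity generated by the maps $a_t$. For each $t\in T$ define a linear map
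$$\pi_t\colon R\longrightarrow\F_p[u]/(u^{q+1}),\qquad \pi_t(r)=\sum_{j=0}^q\lambda_j(r)u^j,$$
where $\lambda_j(r)$ is the coefficient of $e_t(j)$ in $e_t(0)r$. By \eqref{path}, $\pi_t$ sends $a_{t_1}\cdots a_{t_j}$ to $u^j$ if all the $t_i$ equal $t$, and to $0$ otherwise. This also holds for $j=0$ and for $j>q$. These products span $R$, so $\pi_t$ is a homomorphism of algebras. It maps $1+a_t$ to $1+u$, and the other generators of $G$ to $1$. Since $(1+u)^q=1+u^q\neq 1$, the unit $1+u$ has order $pq$. Therefore the maps $\pi_t$ together define an epimorphism from $G$ onto $(C_{pq})^l$, where
$$l=|T|=qN|S|\geq n^2\exp\big(-\kappa\sqrt{\log n}\big)$$
for a suitable $\kappa=\kappa(q)$. For large $n$ we have $l\geq n$, so the class of $G$ is exactly $q$ by Corollary \ref{small}.
\end{eje}

In the semidirect product $V\rtimes G$, the subgroup $V$ is a maximal abelian normal subgroup. So the example also shows that \cite[Theorem 1.11]{HPPS}, which bounds $d(\Phi(A))$ for abelian subgroups $A$ linearly in the rank of a maximal elementary abelian normal subgroup, does not extend to abelian quotients. We do not know whether the largest possible $l$ in Theorem A(2) is $o(n^2)$.

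For Theorem D(1) we construct a $2$-group with many more independent squares than commutators, and we adjoin central fourth roots of the commutators. The underlying system of matchings is taken from Alon, Moitra and Sudakov \cite[Section 2.2]{AMS}.

\begin{eje}
Let $k$ be a positive multiple of $4$, and let $X$ be the set of words of length $k$ over an alphabet of $256$ letters. Let $T\subseteq X\times X$ consist of the pairs of words that differ in every position, and let $B\subseteq X\times X$ consist of the pairs that agree in at least $k/4$ positions. Then
$$l:=|T|=256^k\,255^k\qquad\text{and}\qquad |B|\leq 2^k\,256^{2k-k/4}=(128/255)^k\,l.$$
Let $C$ be a subspace of $\F_2^k$, maximal subject to all its non-zero vectors having weight at least $k/4$. By maximality, the Hamming balls of radius $k/4$ centred at the points of $C$ cover $\F_2^k$. Each ball has at most $2^{H(1/4)k}$ points, where $H$ is the binary entropy function, and $H(1/4)<5/6$. Hence $|C|\geq 2^{k/6}$; this is the Gilbert--Varshamov bound.

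A vector of $C$ acts on a pair $(x,y)\in T$ by exchanging the letters of $x$ and $y$ at the positions in its support. This action is free. If $(x,y)$ and $(x',y')$ are distinct pairs in one orbit, then $x$ and $y'$ agree at all the exchanged positions, and so do $x'$ and $y$. Thus
\begin{equation}\label{cross}
(x,y')\in B\quad\text{and}\quad(x',y)\in B.
\end{equation}

Let $V$ be the $\F_2$-space with a basis consisting of two vectors $u_x,w_x$ for each $x\in X$, one vector $v_O$ for each orbit $O$ of $C$ on $T$, and three vectors $z_\beta,z'_\beta,z''_\beta$ for each $\beta\in B$. Since $l\leq 2^{16k}$, its dimension $n$ satisfies
\begin{equation}\label{dim}
n=2|X|+\frac{l}{|C|}+3|B|\leq 6\cdot 2^{-k/6}\,l\leq 6\,l^{95/96}.
\end{equation}
Define endomorphisms of $V$ as follows, each of them killing the basis vectors on which no value is shown:
\begin{align*}
a_t&\colon u_x\mapsto v_O\mapsto w_y &&\text{for $t=(x,y)\in T$ in the orbit $O$},\\
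b_\beta&\colon u_x\mapsto z_\beta\mapsto z'_\beta\mapsto z''_\beta\mapsto w_y &&\text{for $\beta=(x,y)\in B$},\\
E_{(x,y)}&\colon u_x\mapsto w_y &&\text{for $(x,y)\in X\times X$}.
\end{align*}
Let $G$ be the $2$-group generated by all the elements $1+a_t$ and $1+b_\beta$.

The product of $E_{(x,y)}$ with any of these endomorphisms, in either order, is zero. So the elements $1+E_{(x,y)}$ form a basis of an elementary abelian group $Z$ that centralizes $G$. Similarly $a_tb_\beta=b_\beta a_t=0$, and $b_\beta b_{\beta'}=0$ for $\beta\neq\beta'$, so each $1+b_\beta$ is central in $G$. We also have
$$(1+a_t)^2=1+E_t\qquad\text{and}\qquad(1+b_\beta)^4=1+E_\beta.$$
Let $t=(x,y)$ and $t'=(x',y')$ be distinct elements of $T$. If they lie in different orbits, then $a_ta_{t'}=a_{t'}a_t=0$. If they lie in the same orbit, then
$$[1+a_t,1+a_{t'}]=1+a_ta_{t'}+a_{t'}a_t=(1+E_{(x,y')})(1+E_{(x',y)}),$$
and this element lies in $G^4$ by \eqref{cross}. Hence $[G,G]\leq G^4\cap Z$, and $G$ is powerful.

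As $[G,G]$ is central and elementary abelian, all squares in $G$ are central, and $\Phi(G)=G^2$ is abelian. It contains the $l$ independent involutions $1+E_t$ with $t\in T$. By \eqref{dim},
$$d(\Phi(G))\geq l\geq (n/6)^{96/95},$$
which exceeds $n^{1.01}$ when $k$ is large.
\end{eje}

Theorem D(2) is easier. For regular groups alone, a negative answer can already be read from \cite[Example 3.3]{HPPS}, since that group has class $2$. We modify it to make it $p$-central.

\begin{eje}
Put $q=p$ if $p$ is odd and $q=4$ if $p=2$, and let $r\geq 2$. On the $\F_p$-space with basis $u_1,\ldots,u_r,v,w_1,\ldots,w_r$, let $a_i$ act by $u_i\mapsto v\mapsto w_i$ and kill the other basis vectors. Add $r$ direct summands $W_1,\ldots,W_r$, each of dimension $q+1$, so that the total dimension is $n=(q+3)r+1$. Let $g_i$ act as $1+a_i$ on the first summand, as a single unipotent Jordan block on $W_i$, and trivially on $W_j$ for $j\neq i$. Put $G=\langle g_1,\ldots,g_r\rangle$.

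The commutator $[g_i,g_j]$ acts as $1+a_ia_j-a_ja_i$ on the first summand and trivially on the others. For $i<j$ these commutators are central, of order $p$, and independent. So $G$ has class $2$, and in particular it is regular if $p$ is odd. It also follows that $p$-th powers are central. Thus $\Phi(G)$ is abelian, and
$$d(\Phi(G))\geq d([G,G])=\binom r2.$$
Finally, let $g=g_1^{e_1}\cdots g_r^{e_r}z$ with $z\in[G,G]$, and suppose that $g^q=1$. Since $g_i$ has order $pq$ on $W_i$, every $e_i$ is divisible by $p$, and so $g$ is central. Hence $G$ is $p$-central.
\end{eje}

Question 3.5 of \cite{HPPS} asks whether every nilpotent algebra $A$ of $n\times n$ matrices over a field has a subalgebra $B$ of codimension $O(n)$ with $B^2\subseteq[B,B]$, or at least with $B^2\subseteq[A,A]$. Our last example shows that even the weaker condition can force quadratic codimension, over any field.

\begin{eje}
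Let $F$ be a field and let $n=3m$. Let $A$ consist of the block matrices
$$a(X,Y)=\begin{pmatrix}0&X&Y\\0&0&X^{\mathsf T}\\0&0&0\end{pmatrix},$$
where $X$ and $Y$ are arbitrary $m\times m$ matrices over $F$. We have
$$a(X_1,Y_1)\,a(X_2,Y_2)=a(0,X_1X_2^{\mathsf T}),$$
so $A$ is an algebra with $A^3=0$. Every element of $[A,A]$ has the form $a(0,Y)$, where the diagonal of $Y$ is zero.

Suppose that $B$ is a subspace of $A$ with $B^2\subseteq[A,A]$. Let $R_i\leq F^m$ be the space of $i$-th rows of the matrices $X$ that occur in elements of $B$. Looking at the $i$-th diagonal entry of $X_1X_2^{\mathsf T}$, we see that $R_i$ is totally isotropic for the standard bilinear form. Hence $\dim R_i\leq m/2$ for each $i$, and $B$ has codimension at least $m^2/2=n^2/18$ in $A$.
\end{eje}

\begin{thebibliography}{99}

\bibitem{Al} N. Alon, Testing subgraphs in large graphs, \textit{Random Structures Algorithms} \textbf{21} (2002), 359--370.

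\bibitem{AMS} N. Alon, A. Moitra, B. Sudakov, Nearly complete graphs decomposable into large induced matchings and their applications, \textit{J. Eur. Math. Soc.} \textbf{15} (2013), 1575--1596. arXiv:1111.0253.

\bibitem{Be} F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, \textit{Proc. Nat. Acad. Sci. U.S.A.} \textbf{32} (1946), 331--332.

\bibitem{CD} A. Chermak, A. Delgado, A measuring argument for finite groups, \textit{Proc. Amer. Math. Soc.} \textbf{107} (1989), 907--914.

\bibitem{EGST} S. Eberhard, R. M. Guralnick, C. Schildkraut, G. Tracey, Forcible groups and Frattini covers (2026). arXiv:2608.21953.

\bibitem{FA} G. A. Fern\'andez-Alcober, Omega subgroups of powerful $p$-groups, \textit{Israel J. Math.} \textbf{162} (2007), 75--79.

\bibitem{GK} J. Gonz\'alez-S\'anchez, B. Klopsch, On $w$-maximal groups, \textit{J. Algebra} \textbf{328} (2011), 155--166.

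\bibitem{GZ} J. Gonz\'alez-S\'anchez, A. Zugadi-Reizabal, A characterization of powerful $p$-groups, \textit{Israel J. Math.} \textbf{202} (2014), 321--329.

\bibitem{HPPS} Z. Halasi, K. Podoski, L. Pyber, E. Szab\'o, On $p$-groups with a maximal elementary abelian normal subgroup of rank $k$ (2023). arXiv:2305.02037.

\bibitem{HL} L. H\'ethelyi, L. L\'evai, On elements of order $p$ in powerful $p$-groups, \textit{J. Algebra} \textbf{270} (2003), 1--6.

\bibitem{LM} A. Lubotzky, A. Mann, Powerful $p$-groups. I. Finite groups, \textit{J. Algebra} \textbf{105} (1987), 484--505.

\bibitem{Ma} A. Mann, The power structure of $p$-groups. II, \textit{J. Algebra} \textbf{318} (2007), 953--956.

\bibitem{Pa} A. R. Patterson (MacWilliams), The minimal number of generators for $p$-subgroups of $\GL(n,p)$, \textit{J. Algebra} \textbf{32} (1974), 132--140.

\bibitem{RS} I. Z. Ruzsa, E. Szemer\'edi, Triple systems with no six points carrying three triangles, in \textit{Combinatorics (Keszthely, 1976)}, Vol. II, North-Holland, 1978, 939--945.

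\bibitem{Th} J. G. Thompson, A replacement theorem for $p$-groups and a conjecture, \textit{J. Algebra} \textbf{13} (1969), 149--151.

\bibitem{Ti} F. Timmesfeld, A remark on Thompson's replacement theorem and a consequence, \textit{Arch. Math. (Basel)} \textbf{38} (1982), 491--495.

\end{thebibliography}

\end{document}
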